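\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\half}{\tfrac12}

\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\begin{document}
\title{Untwisting face-pairings and the shapes of Heegaard cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannon, Floyd and Parry proved that every irreducible Heegaard diagram
comes from a face-pairing of a 3-ball, and that it comes from a twisted
face-pairing exactly when the height of each of its Heegaard cylinders is
a multiple of the circumference. We give a short proof of this theorem
from the definitions. Every face-pairing can be untwisted, and on the
Heegaard surface untwisting is a shear. One computation with this shear
produces the cylinders, gives both directions of the characterization, and
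shows that the quotient of a twisted face-pairing is a manifold.
\end{abstract}

\subjclass[2020]{57K30}
\keywords{3-manifold constructions, face-pairings, Heegaard diagrams}
\maketitle

\section{Introduction}\label{sec:intro}

In \cite{intro} and \cite{twisted} Cannon, Floyd and Parry found a way to
turn any orientation-reversing face-pairing $\epsilon$ on a faceted 3-ball
$P$ into one whose quotient is a manifold. To each edge cycle $E$, of
length $\ell_E$, one assigns a positive integer $m_E$, and one cuts every
edge in $E$ into $\ell_Em_E$ pieces. On the resulting ball $Q$ one rotates
each face by one notch before applying $\epsilon$. The new pairing
$\delta$ is called a twisted face-pairing. Their fundamental theorem says
that $Q/\delta$ is a closed manifold with one vertex.

In \cite[Theorem 5.3.1]{heegaard} they determined which Heegaard diagrams
arise in this way. Every irreducible Heegaard diagram is the diagram of a
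face-pairing whose quotient is a manifold with one vertex. It is a union
of Heegaard cylinders, each with an integer height and circumference, and
it is the diagram of a twisted face-pairing if and only if every height is
a multiple of the corresponding circumference. Their proof rests on the
fundamental theorem, which is proved by tracing edges and computing an
Euler characteristic. It also uses a second Euler characteristic argument
and a case analysis of the second dual cap subdivision of a ball. The later
papers \cite{bitwist} and \cite{twobridge} allow negative $m_E$ and take
their Heegaard theory from \cite{heegaard}. We know of no other proof of
the characterization.

In this paper we prove the same theorem, for the same general faceted
3-balls, without those ingredients. It appears below as
Theorem~\ref{thm:main}. The starting point is that the rotation by one
notch can be undone on \emph{any} face-pairing $\delta$, twisted or not.
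This gives a second face-pairing $\epsilon$ on the same ball. After
superfluous vertices have been erased, the Heegaard cylinders of $\delta$
correspond to the edge cycles of $\epsilon$. The circumference is the
number of edges in the cycle, and the height is the number of pieces into
which each edge is cut. The divisibility condition is then the definition
of a twisted face-pairing.

A small example shows how this works. Divide the equator of a ball $Q$
into nine edges, with vertices $0,\dotsc,8$. Let $\delta$ glue the northern
face to the southern face after advancing it four notches, so that
$Q/\delta$ is the lens space $L(9,4)$. The untwisted pairing $\epsilon$
advances by three notches and preserves the set $\{0,3,6\}$. Erasing the
other vertices leaves three edges, which form one edge cycle and are each
cut into three pieces. So the diagram is a single cylinder of circumference
3 and height 3, and $\delta$ is twisted, with $m_E=1$. If $\delta$ advanced
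by two notches instead, then $\epsilon$ would advance by one, no vertex
could be erased, and the cylinder would have circumference 9 and height 1.

The general case comes down to one change of coordinates. The Heegaard
surface of $\delta$ is made of collars of the faces, and a shear of each
collar converts the gluing by $\delta$ into the gluing by $\epsilon$.
Theorem~\ref{thm:shear} records the result: the surface is a union of flat
annuli, in which one family of curves is vertical and the other has slope
1. If heights are multiples of circumferences, then a product of Dehn
twists carries the first family to the second, and this is why the quotient
is a manifold. Thus the fundamental theorem, which is an input in
\cite{heegaard}, is a by-product here, as are Theorems 4.3.1 and 6.1.1 of
that paper. See Theorem~\ref{thm:twisted}.

Several steps are borrowed. The dual graph in Section~\ref{sec:converse}
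and the idea of erasing vertices come from the proof of
\cite[Theorem 5.3.1]{heegaard}. For twisted face-pairings, the picture of
annuli crossed by diagonals and its reading in terms of Dehn twists are in
\cite[Sections 4.3 and 6.1]{heegaard}. Theorem~\ref{thm:heegaard} is a form
of \cite[Theorem 4.2.1]{heegaard}, and the cones in its proof are described
in \cite[Theorem 3.2]{twobridge}. We obtain them by the classical device of
cutting tetrahedra along their middle squares, which is standard in the
theory of crystallizations \cite{FGG}. That a shear of flat cylinders of
integral shape is a product of Dehn twists is familiar from Thurston
\cite{thurston} and Veech \cite{veech}. Our contribution is to untwist an
arbitrary face-pairing, before anything is known about its quotient, and to
derive the rest from that. No theorem of these papers is assumed.

\section{Recalling the construction}\label{sec:construction}

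\subsection{Face-pairings}\label{sec:pairings}

A \emph{faceted 3-ball} $Q$ is an oriented closed 3-ball together with a
finite connected graph $K\subseteq\partial Q$ which has at least one edge.
Loops, multiple edges and vertices of valence 1 or 2 are allowed, as in
\cite[Section 2]{heegaard}. Cutting $\partial Q$ along $K$ gives closed
polygons, the \emph{faces}. We call the edges of these polygons
\emph{sides} and their vertices \emph{corners}. The orientation of $Q$
orients the faces and their boundaries. Each edge of $Q$ has two sides,
which run along it in opposite directions.

A \emph{face-pairing} $\delta$ matches each face $f$ with a face
$f^{-1}\ne f$ by an orientation-reversing cellular homeomorphism
$\delta_f$, with $\delta_{f^{-1}}=\delta_f^{-1}$. As in \cite{heegaard},
only the action on corners matters. So we regard each face as the cone on
its boundary, and we take $\delta_f$ to be the cone on a map which is
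linear on each side. An \emph{edge cycle} $E$ is a class of edges
identified in $Q/\delta$, and its \emph{length} $\ell_E$ is the number of
edges in it. To go around an edge cycle, one alternately applies $\delta$
and passes to the other side of an edge. Both steps reverse direction, so
the composition around the cycle is the identity. This is the compatibility
condition required in \cite{heegaard}.

\subsection{Twisting and untwisting}\label{sec:models}

Give every edge of $Q$ length 1. The boundary of a face with $n$ sides is
then $\bR/n\bZ$, with the corners at the integers and with the coordinate
$x$ increasing in the direction of the orientation. On this circle a
face-pairing map has the form $x\mapsto c-x$ with $c\in\bZ$. The
\emph{twist} $\tau$ is the map $x\mapsto x+1$ on every face. If $\epsilon$
is a face-pairing on $Q$, then $\tau\epsilon\tau=\epsilon$, and so
$\epsilon\tau$ and $\epsilon\tau^{-1}$ are face-pairings too.

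Now let $\epsilon$ be a face-pairing on a faceted 3-ball $P$, and choose a
positive integer $h_E$ for each edge cycle $E$. Form $Q$ by cutting each
edge in $E$ into $h_E$ equal pieces. Then $\epsilon$ is also a face-pairing
on $Q$, and we set $\delta=\epsilon\tau$. We call $(P,\epsilon,h)$ a
\emph{model} for $(Q,\delta)$. The model is \emph{integral} if $\ell_E$
divides $h_E$ for every $E$. A \emph{twisted face-pairing} is, by
definition, one which has an integral model. The quotients
$m_E=h_E/\ell_E$ are its \emph{multipliers}.

Every face-pairing $\delta$ on $Q$ has a model, namely $(Q,\epsilon,1)$
with $\epsilon=\delta\tau^{-1}$. We obtain others by erasing vertices. Let
$V$ be a nonempty set of vertices of $Q$ which contains every vertex of
valence other than 2. Suppose that $V$ is \emph{$\epsilon$-invariant},
meaning that $\epsilon$ takes corners at $V$ to corners at $V$. Since $K$
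is connected, $K\setminus V$ is a union of open arcs. These are the edges
of a faceted 3-ball $P$ with vertex set $V$. The maps $\epsilon_f$ take
sides of $P$ isometrically to sides of $P$, so all edges in an edge cycle
$E$ of $P$ have a common length $h_E$. Hence $V$ is the vertex set of a
model $(P,\epsilon,h)$ for $(Q,\delta)$.

\section{Passing between face-pairings and Heegaard diagrams}
\label{sec:diagrams}

\subsection{Conventions for diagrams}\label{sec:conventions}

Let $S$ be a closed connected oriented surface of positive genus. If
$\alpha$ is a finite union of disjoint simple closed curves in $S$, let
$S_\alpha$ be the result of cutting $S$ along $\alpha$ and capping the
boundary circles with disks. We call $\alpha$ a \emph{basis} (of meridian
curves) if $S_\alpha$ is a single 2-sphere. A \emph{Heegaard diagram}
$D=(S;\alpha,\beta)$ consists of two bases which meet transversely in
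finitely many points, the \emph{crossings}. It is a diagram \emph{for} a
manifold $N$ if $S$ splits $N$ into two handlebodies in which $\alpha$ and
$\beta$, respectively, bound complete systems of meridian disks. We
identify diagrams which differ by an orientation-preserving homeomorphism
of surfaces.

The components of $S\setminus(\alpha\cup\beta)$ are the \emph{regions}, and
$D$ is \emph{irreducible} if they are open disks. In that case every curve
contains a crossing. Otherwise a parallel copy of it would lie in a region
and bound a disk, whereas a curve in a basis does not separate $S$. So the
crossings cut $\alpha$ into \emph{vertical edges} and $\beta$ into
\emph{diagonal edges}, and each region is the interior of a polygon whose
sides are alternately vertical and diagonal.

\subsection{The diagram of a face-pairing}\label{sec:direct}

Let $\delta$ be a face-pairing on $Q$. On each face use cone coordinates
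$(x,t)$, where $t=0$ on the boundary and $t=1$ at the center. These
coordinates are positively oriented. The \emph{collar} of the face is the
annulus $0\le t\le\half$. Remove the open disks $t>\half$ from $\partial Q$
and identify the resulting boundary circles in pairs by $\delta$. This
gives a closed connected surface $S$, which we orient as $\partial Q$ is
oriented. Define two families of disjoint simple closed curves by
\[
 \alpha=\{t=\half\},\qquad \beta=\{x\in\bZ+\half\},
\]
and set $D(Q,\delta)=(S;\alpha,\beta)$. This is the edge pairing surface of
\cite[Section 4.1]{heegaard} with its vertical and diagonal meridian
curves; the collars of $f$ and $f^{-1}$ together make up the annulus which
is attached there to $K$.

Since $S_\alpha$ is $\partial Q$, the family $\alpha$ is a basis. The
regions correspond to the vertices of $Q$. The region containing a vertex
of valence $k$ is the union of the rectangles $|x-j|<\half$, $t<\half$ at
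the $k$ corners $j$ of that vertex. It is the interior of a polygon with
$2k$ sides.

\begin{thm}\label{thm:heegaard}
Let $\delta$ be a face-pairing on $Q$, with $D(Q,\delta)=(S;\alpha,\beta)$.
Then $N=Q/\delta$ is a manifold with one vertex if and only if $\beta$ is a
basis. In this case $D(Q,\delta)$ is an irreducible Heegaard diagram for
$N$.
\end{thm}

\begin{proof}
Divide each face into triangles by joining its center to its corners and to
the midpoints of its sides, and cone these triangles from the center of
$Q$. This presents $N$ as a union of tetrahedra glued along their faces.
Number the vertices of each tetrahedron $0,1,2,3$ according as they are a
vertex of $Q$, the midpoint of an edge, the center of a face or the center
of $Q$. The gluings are linear and preserve the numbers, so the barycentric
coordinates $s_0,\dotsc,s_3$ are functions on $N$. Set
\[
 H=\{s_2+s_3\ge\half\},\qquad H'=\{s_0+s_1\ge\half\}.
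\]
In each tetrahedron $H\cap H'$ is a square, and projection from vertex 3
maps it homeomorphically onto the part $t\le\half$ of the opposite
triangle. These projections identify $H\cap H'$ with $S$, so that
$\alpha=S\cap\{s_3=0\}$ and $\beta=S\cap\{s_0=0\}$.

Let $B=H'\cap\{s_0=0\}$. It is a disjoint union of disks, namely the cones
on the curves of $\beta$ from the vertices numbered 1. In each tetrahedron
$H'$ is a convex prism, and the only faces of this prism which miss vertex
0 are its square in $S$ and its triangle in $B$. So the prism is the cone
from vertex 0 on these two faces. To cut $H'$ along $B$ is to omit the
gluings along $s_0=0$, and the remaining gluings respect the cones. They
assemble the squares into $S$ cut along $\beta$, and the triangles into
disks capping the boundary circles. Hence $H'$ cut along $B$ is the
disjoint union of the cones on the components of $S_\beta$, and the cone
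points are the vertices of $N$. Interchanging the numbers $0,1$ with $3,2$
shows in the same way that $H$, cut along the disks $H\cap\{s_3=0\}$, is
the cone on the sphere $S_\alpha$. So $H$ is a handlebody with basis
$\alpha$.

If $N$ is a manifold with one vertex, then $S_\beta$ is connected and the
cone on it is a manifold near the cone point. By local homology $S_\beta$
is a sphere. Conversely, if $S_\beta$ is a sphere, then $N$ has one vertex
and $H'$ cut along $B$ is a ball. So $H'$ is a handlebody with basis
$\beta$, and $N=H\cup H'$ is a manifold with Heegaard diagram
$D(Q,\delta)$. We have already seen that the regions are disks.
\end{proof}

\subsection{The face-pairing of a diagram}\label{sec:converse}

\begin{thm}\label{thm:converse}
Every irreducible Heegaard diagram $(S;\alpha,\beta)$ equals $D(Q,\delta)$
for some face-pairing $\delta$ on a faceted 3-ball $Q$.
\end{thm}

\begin{proof}
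Choose a center in each region and join it to the midpoint of each diagonal
side. These arcs form a graph $K$ whose vertices are the centers, with one
edge across each diagonal edge. They cut each region into pieces, one for
each vertical side. View such a piece as a rectangle. Its top is the
vertical side, its bottom is two half-edges of $K$, and its lateral sides
are halves of diagonal edges.

Cut $S$ along $\alpha$. The rectangles whose tops lie on a given boundary
circle join along their lateral sides to form an annulus between that
circle and $K$. So each component of the complement of $K$ in the sphere
$S_\alpha$ is an open disk, made of one such annulus and one cap. Hence $K$
is connected, and $S_\alpha$ bounds a faceted 3-ball $Q$ with these annuli
as collars. Parametrize the edges of $K$, $\alpha$ and $\beta$, and extend
over the rectangles to get collar coordinates in which the vertices of $K$
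have $x\in\bZ$ and $\beta=\{x\in\bZ+\half\}$. The gluing which recovers $S$
reverses orientation and matches crossings with crossings, so it has the
form $x\mapsto c-x$ with $c\in\bZ$. It therefore defines a face-pairing
$\delta$ with $D(Q,\delta)=(S;\alpha,\beta)$.
\end{proof}

\section{Shearing the edge pairing surface}\label{sec:shearing}

In this section $\delta$ is any face-pairing on $Q$, and
$D(Q,\delta)=(S;\alpha,\beta)$. We do not assume that $\beta$ is a basis.

\subsection{Spokes}\label{sec:spokes}

The orientation of $S$ directs the sides of every region. Choose a center
in each region and join it to the initial point of each diagonal side, by
arcs which meet in the region only at the center. We call these arcs
\emph{spokes} and denote their union by $\Gamma$. Up to a homeomorphism of
$S$ fixing $\alpha\cup\beta$, the graph $\Gamma$ depends only on the
diagram.

We take the vertices of $Q$ as the centers. Near the corner $j$ of a face,
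the boundary of the region runs up the segment $x=j+\half$, back along
$t=\half$ and down the segment $x=j-\half$. So a diagonal side begins at
$(j-\half,\half)$, and we may take the spoke at this corner to be the
segment $x+t=j$. Thus there is one spoke for each corner, and
$\Gamma=\{x+t\in\bZ\}$. See part a) of Figure~\ref{fig:shear}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[al/.style={thick},be/.style={thick,dashed},
                    ga/.style={thick,dotted}]
\foreach \s in {0,4}{
  \draw[gray] (\s,0)--(\s+3,0); \draw[al] (\s,1)--(\s+3,1);
  \foreach \j in {0,1,2,3}{\fill (\s+\j,0) circle (1.5pt);}}
\foreach \j in {0,1,2}{
  \draw[be] (\j+0.5,0)--(\j+0.5,1); \draw[ga] (\j+1,0)--(\j+0.5,1);
  \draw[be] (\j+4.5,0)--(\j+5,1);
  \draw[al] (8+\j,0)--(8+\j,2); \draw[ga] (8,\j)--(10,\j);}
\foreach \j in {4,5,6,7}{\draw[ga] (\j,0)--(\j,1);}
\draw[be] (8,0)--(10,2) (8,1)--(9,2) (9,0)--(10,1);
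\node at (1.5,-0.5) {a)}; \node at (5.5,-0.5) {b)}; \node at (9,-0.5) {c)};
\end{tikzpicture}
\caption{Part of a collar a) before and b) after the shear, and c) an
annulus $C_E$ with $\ell_E=h_E=2$. Here $\alpha$ is solid, $\beta$ is
dashed, $\Gamma$ is dotted and $K$ is gray.}
\label{fig:shear}
\end{figure}

\subsection{The shear}\label{sec:shear}

\begin{thm}\label{thm:shear}
Let $(P,\epsilon,h)$ be any model for $(Q,\delta)$, and let $\Gamma_P$ be
the union of the spokes at the vertices of $P$.
\begin{enumerate}
\item[i)] Two spokes end at the same crossing if and only if their corners
are paired by $\epsilon$.
\item[ii)] Cutting $S$ along $\Gamma_P$ gives one annulus $C_E$ for each
edge cycle $E$ of $(P,\epsilon)$. There are coordinates
$(u,y)\in(\bR/\ell_E\bZ)\times[0,h_E]$ on $C_E$, with the same orientation
for all $E$, in which
\[
 \alpha=\{u\in\bZ\},\qquad \beta=\{u-y\in\bZ\},\qquad \Gamma=\{y\in\bZ\}.
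\]
\end{enumerate}
\end{thm}

\begin{proof}
In every collar replace the coordinate $x$ by $z=x+t$. This changes nothing
along $K$, where $t=0$. A point of $\alpha$ with new coordinate $z$ has old
coordinate $z-\half$. It is glued to the point with old coordinate
\[
 \delta(z-\half)=\epsilon(z+\half)=\epsilon(z)-\half,
\]
whose new coordinate is $\epsilon(z)$. So \emph{in the coordinates $(z,t)$
the collars are glued by $\epsilon$}. The spokes are now the segments
$z\in\bZ$, and $\beta=\{z-t\in\bZ+\half\}$. This proves i).

Cut $S$ along $\Gamma_P$ and also along $\alpha$. The collars fall into
rectangles, one over each side of $P$. Let $e$ be an edge in the cycle $E$,
with sides $[a,a+h_E]$ and $[a',a'+h_E]$. The rectangles over these two
sides are joined along $e$. They form one rectangle
$R_e=[0,1]\times[0,h_E]$, with coordinates
\[
 (u,y)=(\half+t,\ z-a)\qquad\text{and}\qquad
 (u,y)=(\half-t,\ a'+h_E-z)
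\]
on the first and second halves. Substitution shows that $\alpha$, $\beta$
and $\Gamma$ are given in both halves by the formulas in ii). In both
halves $(u,y)$ has the orientation opposite to that of $(z,t)$. All of this
holds whichever side of $e$ is taken first.

Now reglue along $\alpha$. The pairing $\epsilon$ takes the first side of
$e$ to a side of the next edge $e'$ of $E$, which we take as the second
side of $e'$. So the segment $u=1$ of $R_e$ is glued to the segment $u=0$
of $R_{e'}$. Because $\epsilon$ reverses orientation, the gluing preserves
$y$. After $\ell_E$ such steps we return to the segment $u=0$ of $R_e$.
Placing these rectangles side by side gives $C_E$, and this proves ii).
\end{proof}

\subsection{Integral models}\label{sec:integral}

\begin{thm}\label{thm:twisted}
Suppose that $(Q,\delta)$ has an integral model, with multipliers $m_E$.
Then $\beta=T(\alpha)$, where $T$ is the product of the $m_E$-th powers of
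consistently oriented Dehn twists along the cores of the annuli $C_E$. The
quotient $Q/\delta$ is a closed orientable manifold with one vertex, and
$D(Q,\delta)$ is an irreducible Heegaard diagram for it.
\end{thm}

\begin{proof}
On $C_E$ define $T(u,y)=(u+y,y)$. Since $h_E=m_E\ell_E$, this map is the
identity on both boundary circles and is the $m_E$-th power of a Dehn
twist. So $T$ is a homeomorphism of $S$. Theorem~\ref{thm:shear} shows that
$T(\alpha)=\beta$. Since $\alpha$ is a basis, so is $\beta$, and
Theorem~\ref{thm:heegaard} applies.
\end{proof}

The map $T^{-1}$ carries $(S;\beta,\alpha)$ to $(S;\alpha,T^{-1}(\alpha))$.
So twisting in the opposite direction also gives a Heegaard diagram for
$Q/\delta$, and we have both cases of \cite[Theorem 6.1.1]{heegaard}. The
surgery descriptions in that paper are deduced from this statement, and we
leave their deduction as it stands.

\section{Recognizing twisted face-pairings}\label{sec:recognizing}

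\subsection{Cylinders and seams}\label{sec:cylinders}

Let $D$ be an irreducible Heegaard diagram, with spoke graph $\Gamma$. We
recall the definitions of \cite[Section 5.2]{heegaard}. There the spokes
are reached by a homotopy of auxiliary arcs, which we do not need.

A \emph{horizontal segment} is a path formed by two consecutive spokes of a
region. A region with $2k$ sides has $k$ of them; if $k=1$, then the one
spoke is traversed twice. The \emph{simple cylinders} are the closures of
the components of $S\setminus\Gamma$. By Theorem~\ref{thm:converse} we may
write $D=D(Q,\delta)$. Theorem~\ref{thm:shear}, applied with $P=Q$, shows
that each simple cylinder is the image of an annulus
$(\bR/\ell\bZ)\times[0,1]$. It contains $\ell$ diagonal edges, and each of
its two \emph{ends} is a cycle of $\ell$ horizontal segments. A
\emph{cylinder} is the union of a chain of simple cylinders in which
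consecutive members have ends consisting of the same horizontal segments. A
\emph{Heegaard cylinder} is a maximal cylinder. Its \emph{height} is the
number of simple cylinders in it, and its \emph{circumference} is their
common value of $\ell$.

In this paragraph we restate the condition for joining simple cylinders.
Call a component of $\Gamma$ a \emph{seam} if it is a circle. Every
crossing lies on exactly two spokes, so a component is a seam exactly when
the vertices of $Q$ on it all have valence 2. The $k$ horizontal segments
of a region are distinct as sets unless $k=2$, and each belongs to just one
end. So if two different ends consist of the same horizontal segments, then
they pass only through vertices of valence 2, and they run along a seam.
Conversely, a seam has two sides because $S$ is orientable, and these are
different ends with the same horizontal segments. Hence \emph{the Heegaard
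cylinders are obtained by joining the simple cylinders along all the
seams}. In particular they cover $S$, and each simple cylinder belongs to
exactly one of them.

\subsection{The characterization}\label{sec:main}

\begin{thm}[Cannon--Floyd--Parry]\label{thm:main}
Let $D$ be an irreducible Heegaard diagram. There is a face-pairing
$\delta$ on a faceted 3-ball $Q$ such that $D=D(Q,\delta)$, the quotient
$Q/\delta$ is a manifold with one vertex, and $D$ is a Heegaard diagram for
$Q/\delta$. Moreover, the following are equivalent.
\begin{enumerate}
\item[i)] $D$ is the diagram of a twisted face-pairing.
\item[ii)] In every Heegaard cylinder of $D$ the circumference divides the
height.
\item[iii)] Every face-pairing with diagram $D$ is a twisted face-pairing.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:converse} and
\ref{thm:heegaard}. It shows that iii) implies i).

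Suppose that $D=D(Q,\delta)$ and that $(P,\epsilon,h)$ is any model for
$(Q,\delta)$. By Theorem~\ref{thm:shear}, the circles $y=1,\dotsc,h_E-1$ in
$C_E$ are seams. They divide $C_E$ into $h_E$ simple cylinders of
circumference $\ell_E$, which all belong to one Heegaard cylinder. So a
Heegaard cylinder of circumference $\ell$ is a union of annuli $C_E$ with
$\ell_E=\ell$, and its height is the sum of their heights $h_E$. If the
model is integral, then $\ell$ divides this sum. Thus i) implies ii).

Finally, suppose that ii) holds and that $D=D(Q,\delta)$. Set
$\epsilon=\delta\tau^{-1}$. Let $\Gamma_0$ be the union of the components
of $\Gamma$ which are not seams. If every component is a seam, let
$\Gamma_0$ instead be any one of them. Let $V$ be the set of vertices of
$Q$ on $\Gamma_0$. Then $V$ is nonempty and contains every vertex of
valence other than 2. It is $\epsilon$-invariant by part i) of
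Theorem~\ref{thm:shear}, applied with $P=Q$. By Section~\ref{sec:models},
$V$ is the vertex set of a model $(P,\epsilon,h)$, and $\Gamma_P=\Gamma_0$.

For this model each $C_E$ is a whole Heegaard cylinder. In the first case
this holds because no seam lies in $\Gamma_0$. In the second case cutting
along $\Gamma_0$ creates only two boundary circles, so there is just one
annulus $C_E$. Therefore ii) says that $\ell_E$ divides $h_E$ for every
$E$. The model is integral, and so iii) holds.

This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

The Heegaard cylinders depend on the orientation of $S$, just as the twist
depends on the orientation of $Q$. Our conventions match these two
orientations. An unoriented diagram therefore comes from a twisted
face-pairing if and only if ii) holds for at least one of its two
orientations. Example~\ref{ex:lens} shows that ii) may hold for only one.

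\section{Examples}\label{sec:examples}

\begin{ex}\label{ex:lens}
We return to the lens spaces of the introduction. Let $p\ge1$ and $q$ be
coprime integers. Let the graph of $Q$ be the equator $\bR/p\bZ$, directed
as the boundary of the northern face. Let $\delta$ take the point $\theta$
of the northern face to the point $\theta+q$ of the southern face, so that
$Q/\delta=L(p,q)$. Then $\epsilon$ takes $\theta$ to $\theta+q-1$. Every
vertex has valence 2, so every component of $\Gamma$ is a seam, and the
torus $S$ is one Heegaard cylinder. Put $d=\gcd(p,q-1)$. We may take $V$ to
be the multiples of $d$, and then $P$ has one edge cycle, consisting of
$p/d$ edges of length $d$. So the circumference is $p/d$ and the height is
$d$. Hence $\delta$ is twisted if and only if $p$ divides $d^2$, that is,
if and only if $p$ divides $(q-1)^2$. Reversing the orientation replaces
$q-1$ by $q+1$. For $L(3,1)$, one orientation gives circumference 1 and
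height 3, and the other gives circumference 3 and height 1.
\end{ex}

\begin{ex}\label{ex:tetrahedron}
Suppose that $(P,\epsilon,h)$ is an integral model in which no vertex of
$P$ has valence 2. Then no component of $\Gamma_P$ is a seam, so the
Heegaard cylinders are the annuli $C_E$. The proof of
Theorem~\ref{thm:main} thus recovers $P$, $\epsilon$ and the multipliers
from the diagram. For instance, the face-pairing of the tetrahedron in
\cite[Section 1]{heegaard} has edge cycles of lengths 1, 4 and 1. With
multipliers $m_1$, $m_2$ and $m_3$, its diagram has three Heegaard
cylinders, of circumferences $1,4,1$ and heights $m_1,4m_2,m_3$.
\end{ex}

\end{document}
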